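\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title[Property C and long games]{Property C, covering dimension, and games of transfinite length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
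The game of length $\omega$ associated with property C is known to detect countable dimensionality. We show that a separable metrizable space has property C if and only if the second player wins the same game of length $\omega+1$. The same holds for Haver's property and for weak infinite dimensionality. Then we prove a conjecture of Babinkostova and Scheepers on the version of the game with discrete families: on a metrizable space of dimension $n$ the second player needs exactly $\omega\cdot n+1$ innings.
\end{abstract}

\maketitle

\section{Introduction}

Property C was introduced for metric spaces by Haver~\cite{H} in connection with the theory of retracts, and it was given a topological form by Addis and Gresham~\cite{AG}. Every countable dimensional metrizable space has property C, and every metrizable space with property C is weakly infinite dimensional. The compactum by which R.~Pol solved Alexandroff's problem~\cite{P} has property C and is not countable dimensional.

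In the definition of property C a whole sequence of open covers is given at once. One has to choose a disjoint partial refinement of each of them so that the chosen families together cover the space. Babinkostova~\cite{B1} studied the game in which player ONE presents the covers one at a time and player TWO must answer immediately. She proved that TWO wins in $n+1$ innings exactly when the dimension is at most $n$, and in $\omega$ innings exactly when the space is countable dimensional. For compacta the second result was also obtained in~\cite{DZ}. Thus the game of length $\omega$ does not recognize property C. On the other hand, on Pol's compactum TWO wins in $\omega+1$ innings. This led to the notion of game dimension~\cite{B2}, an ordinal invariant which records how many innings TWO needs. It raises two problems: which ordinals occur, and whether every space with property C has countable game dimension. Later Babinkostova and Scheepers~\cite{BS2} characterized countable dimensionality by the metric form of the game and conjectured that Haver's property also has a game theoretic equivalent.

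There is a second game, in which the families chosen by TWO must be discrete. It was introduced in~\cite{BS1}, where it was shown that on the unit interval ONE wins the game of length $\omega$ and TWO wins the game of length $\omega+1$. Babinkostova and Scheepers conjectured that on the cube $[0,1]^n$ the corresponding lengths are $\omega\cdot n$ and $\omega\cdot n+1$ \cite[Conjecture 1]{BS1}. They also asked whether ONE wins the game of length $\omega$ on every complete metric space of positive covering dimension \cite[Problem 3]{BS1}.

In this paper we determine the length of the first game for all separable metrizable spaces, and the length of the second for all finite dimensional metrizable spaces. Let $\tp_c(X)$ and $\tp_d(X)$ be the least number of innings in which TWO wins the first and the second game on $X$. In Section 3 we prove for separable metrizable $X$ that
$$
X\ \text{\em has property}\ C\quad\Longleftrightarrow\quad \tp_c(X)\le\omega+1\quad\Longleftrightarrow\quad\tp_c(X)<\omega_1.
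$$
So the game dimension takes no value strictly between $\omega+1$ and $\omega_1$. The same proof gives game theoretic characterizations of Haver's property and of weak infinite dimensionality. It uses separability, and we do not know whether these characterizations hold for nonseparable spaces.

In Section 4 we prove the conjecture from~\cite{BS1} for all metrizable spaces in place of cubes. In particular,
$$
\dim X=n\quad\Longrightarrow\quad\tp_d(X)=\omega\cdot n+1.
$$
This also answers \cite[Problem 3]{BS1} affirmatively, without the assumption of completeness. In Section 5 we show for Polish spaces that
$$
X\ \text{\em is strongly countable dimensional}\quad\Longleftrightarrow\quad\tp_d(X)\le\omega^2.
$$

Our strategy for TWO in Section 3 places all possible answers to a cover on the levels of a function over a Cantor set. Such coding is familiar from constructions of hereditarily infinite dimensional compacta~\cite{W},~\cite{RSW}. The closest earlier work is that of Levin~\cite{L}, who treated sequences of covers of a compactum that are known in advance. What we add is that the coding can be done one cover at a time and without compactness. Our strategy for ONE in Section 4 is a small scale form of the saturated union construction from asymptotic dimension theory~\cite{BD}. A large scale game was analyzed by such a merging argument in \cite[Section 4]{DZ}.

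\section{Preliminaries}

All spaces are Hausdorff, and the spaces on which games are played are nonempty. We write $\omega=\{0,1,2,\dots\}$, and $\dim$ denotes the covering dimension, with $\dim\emptyset=-1$. A metrizable space is {\em countable dimensional} if it is a countable union of finite dimensional subspaces. It is {\em strongly countable dimensional} if these subspaces can be taken closed.

A family $\cV$ {\em refines} a family $\cU$ if every member of $\cV$ lies in a member of $\cU$. We do not require $\cV$ to be a cover, and $\cV$ may be empty. A family of subsets of $X$ is {\em discrete} if every point of $X$ has a neighborhood which meets at most one of its members. Equivalently, it is locally finite and its members have pairwise disjoint closures. Indexed families may have empty members.

\begin{defin}
Let $\cA$ be a nonempty class of open covers of $X$. We say that $X$ has {\em property} $C(\cA)$ if for every sequence $\cU_0,\cU_1,\ldots\in\cA$ there are disjoint families of open sets $\cV_0,\cV_1,\dots$ such that $\cV_n$ refines $\cU_n$ and $\bigcup_n\cV_n$ covers $X$.
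\end{defin}

For the class $\cO$ of all open covers this is {\em property C}. For the class $\cO_2$ of open covers with at most two members it is {\em weak infinite dimensionality}. For a metric space let $\cD_\varepsilon$ be the cover by all open sets of diameter less than $\varepsilon$, and let $\cH=\{\cD_\varepsilon\mid\varepsilon>0\}$. Then $C(\cH)$ is {\em Haver's property}.

\begin{defin}\cite{B1},~\cite{BS1}
Let $\alpha>0$ be an ordinal. The game $G_c^\alpha(\cA)$ has an inning for each $\gamma<\alpha$. In this inning ONE chooses $\cU_\gamma\in\cA$, and then TWO chooses a disjoint family $\cV_\gamma$ of open sets which refines $\cU_\gamma$. The play is won by TWO if $\bigcup_{\gamma<\alpha}\cV_\gamma$ covers $X$, and by ONE otherwise.

The game $G_d^\alpha$ has the rules of $G_c^\alpha(\cO)$, except that every $\cV_\gamma$ must be discrete in $X$.
\end{defin}

These are the {\em selective screenability game} and the {\em selective strong screenability game}. We say that a player {\em wins} a game if that player has a winning strategy. Let $\tp_c(X)$ and $\tp_d(X)$ be the least $\alpha$ for which TWO wins $G_c^\alpha(\cO)$ and $G_d^\alpha$, respectively. The game dimension of~\cite{B2} is $\tp_c(X)$, lowered by one when it is finite. For a separable metrizable space we have
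$$
\tp_c(X)\le\tp_d(X)\le\omega_1.
$$
Indeed, TWO can cover a new point in each inning, and there is no strictly increasing $\omega_1$-sequence of open subsets of $X$.

We use the following classical theorems about a metrizable space $X$ and an integer $n\ge0$ (see \cite[Chapters 3 and 4]{E2}).
\begin{enumerate}
\item[(D1)] If $Y\subset X$, then $\dim Y\le\dim X$.
\item[(D2)] If $X$ has a $\sigma$-locally finite cover by closed sets of dimension at most $n$, then $\dim X\le n$.
\item[(D3)] $\dim X\le n$ if and only if $X$ has a $\sigma$-locally finite base whose members have boundaries of dimension at most $n-1$.
\item[(D4)] If $\dim X\le n$, then $X$ is a union of $n+1$ subspaces of dimension at most $0$.
\item[(D5)] If $\dim X\le0$, then every open cover of $X$ is refined by a disjoint open cover.
\end{enumerate}
We also use the collectionwise normality of paracompact spaces, in the following form (see \cite[Section 5.1]{E1}).
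\begin{enumerate}
\item[(P)] Let $\{F_i\}$ be a discrete family of closed sets in a paracompact space, and let $U_i\supset F_i$ be open. Then there is a discrete family $\{O_i\}$ of open sets with $F_i\subset O_i\subset\overline{O_i}\subset U_i$.
\end{enumerate}

The next three lemmas are standard.

\begin{lem}\label{l:extend}
Let $Y$ be a subspace of a metric space $(X,d)$. Let $\{A_i\}$ be a disjoint family of relatively open subsets of $Y$, and let $U_i\supset A_i$ be open in $X$. Then there are pairwise disjoint sets $A_i'$, open in $X$, with $A_i\subset A_i'\subset U_i$.
\end{lem}

\begin{proof}
With the convention $d(x,\emptyset)=\infty$, put
$$
A_i'=\{x\in U_i\mid d(x,A_i)<d(x,Y\setminus A_i)\}.
$$
This set is open and contains $A_i$. If $x\in A_i'$ and $j\ne i$, then $d(x,A_i)<d(x,A_j)$. Hence $x\notin A_j'$.
\end{proof}

\begin{lem}\label{l:zero}
Let $\cU$ be an open cover of a metrizable space $X$, and let $Z\subset X$ have dimension at most $0$. Then $Z$ is covered by a disjoint family of open subsets of $X$ which refines $\cU$. If $Z$ is closed, the family can be taken discrete.
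\end{lem}

\begin{proof}
By (D5) there is a partition of $Z$ into relatively open sets which refines $\cU$. Apply Lemma~\ref{l:extend}. If $Z$ is closed, the partition is a discrete family of closed subsets of $X$, and we apply (P) instead.
\end{proof}

\begin{lem}\label{l:witness}
Let $K$ be a closed subset of a paracompact space $X$ with $\dim K\ge m\ge1$. Then $X$ has an open cover $\cU$ such that $K$ cannot be covered by $m$ disjoint families of open sets, each refining $\cU$.
\end{lem}

\begin{proof}
There is a finite cover $\{A_i\}$ of $K$ by relatively open sets which is not refined by any open cover of $K$ of multiplicity at most $m$. Take $\cU=\{A_i\cup(X\setminus K)\}$.
\end{proof}

\section{Game theoretic characterization of property C}

In this section $X$ is a separable metrizable space with a fixed countable base $\cB$, and $\emptyset\in\cB$.

\begin{defin}
A nonempty class $\cA$ of open covers of $X$ is {\em admissible} if for every $\cU\in\cA$ there are a countable open cover $\cU'$ and a cover $\cU''\in\cA$ such that $\cU''$ refines $\cU'$ and $\cU'$ refines $\cU$.
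\end{defin}

The classes $\cO$ and $\cO_2$ are admissible, since we can take a countable subcover of $\cU$ for both $\cU'$ and $\cU''$. The class $\cH$ is admissible as well. For $\cU=\cD_\varepsilon$ let $\cU'$ consist of the open balls of radius $\varepsilon/3$ with centers in a countable dense set, and let $\cU''=\cD_{\varepsilon/6}$.

First we show that all disjoint open shrinkings of a countable family can be realized at once over the Cantor set $2^\omega$.

\begin{lem}\label{l:universal}
Let $U_0,U_1,\dots$ be open subsets of $X$. There are pairwise disjoint open sets $W_i\subset2^\omega\times U_i$, $i\in\omega$, with the following property. For every sequence of pairwise disjoint open sets $V_i\subset U_i$ there is $t\in2^\omega$ such that $\{t\}\times V_i\subset W_i$ for all $i$.
\end{lem}

\begin{proof}
Let $(B_k,i_k)$, $k\in\omega$, list all pairs $(B,i)\in\cB\times\omega$ with $B\subset U_i$. Call an index $k$ {\em active} for $t\in2^\omega$ if $t(k)=1$ and
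$$
B_l\cap B_k=\emptyset\quad\text{whenever}\quad l<k,\ \ t(l)=1,\ \ i_l\ne i_k.
$$
This condition involves only $t(0),\dots,t(k)$. Hence the set $T_k$ of those $t$ for which $k$ is active is open in $2^\omega$. Put
$$
W_i=\bigcup\{T_k\times B_k\mid i_k=i\}.
$$
This is an open subset of $2^\omega\times U_i$. Suppose that $l<k$, $i_l\ne i_k$, and $t\in T_l\cap T_k$. Then $t(l)=1$, and so $B_l\cap B_k=\emptyset$. Thus the sets $W_i$ are pairwise disjoint.

Given the sets $V_i$, let $t(k)=1$ if and only if $B_k\subset V_{i_k}$. Since the $V_i$ are pairwise disjoint, every $k$ with $t(k)=1$ is active for $t$. Every point of $V_i$ lies in some $B_k\subset V_i$ with $i_k=i$. Therefore $\{t\}\times V_i\subset W_i$.
\end{proof}

\begin{prop}\label{p:level}
Let $\cA$ be admissible and let $X$ have property $C(\cA)$. For every continuous function $f\colon X\to[0,1]$, player TWO has a strategy in $G_c^\omega(\cA)$ with the following property. In every play which follows it there is $c\in(0,1)$ such that the families chosen by TWO cover $f^{-1}(c)$.
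\end{prop}

\begin{proof}
Fix a Cantor set $E\subset(0,1)$ and a homeomorphism
$$
h=(h_0,h_1,\dots)\colon E\to(2^\omega)^\omega.
$$
Let $Y=f^{-1}(E)$.

Suppose that ONE plays $\cU_n$ in inning $n$. Take $\cU_n'=\{U_{n,i}\mid i\in\omega\}$ and $\cU_n''$ as in the definition of admissibility. Let $W_{n,i}\subset2^\omega\times U_{n,i}$ be the sets which Lemma~\ref{l:universal} gives for $\cU_n'$. The sets
$$
A_{n,i}=\{x\in Y\mid (h_n(f(x)),x)\in W_{n,i}\},\qquad i\in\omega,
$$
are pairwise disjoint and relatively open in $Y$, and $A_{n,i}\subset U_{n,i}$. By Lemma~\ref{l:extend} they extend to pairwise disjoint open sets $A'_{n,i}\subset U_{n,i}$. Player TWO answers with $\{A'_{n,i}\mid i\in\omega\}$. This is a legal move, since $\cU'_n$ refines $\cU_n$.

Now consider a finished play. Apply property $C(\cA)$ to the sequence $\cU_0'',\cU_1'',\dots$. We get disjoint open families $\cV_n$ such that $\cV_n$ refines $\cU_n'$ and $\bigcup_n\cV_n$ covers $X$. Let $V_{n,i}$ be the union of those $V\in\cV_n$ for which $i$ is the least index with $V\subset U_{n,i}$. For fixed $n$ the open sets $V_{n,i}\subset U_{n,i}$ are pairwise disjoint. So there is $t_n\in2^\omega$ with
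$$
\{t_n\}\times V_{n,i}\subset W_{n,i}\quad\text{for all } i.
$$
Let $c=h^{-1}(t_0,t_1,\dots)$, and let $x\in f^{-1}(c)$. Choose $n$ and $i$ with $x\in V_{n,i}$. Then $x\in Y$ and
$$
(h_n(f(x)),x)=(t_n,x)\in W_{n,i}.
$$
Hence $x\in A_{n,i}$, and $x$ was covered in inning $n$.
\end{proof}

\begin{thm}\label{t:C}
Let $X$ be a separable metrizable space and let $\cA$ be an admissible class of open covers of $X$. The following conditions are equivalent.
\begin{enumerate}
\item $X$ has property $C(\cA)$.
\item TWO wins $G_c^{\omega+1}(\cA)$.
\item There is a countable ordinal $\alpha$ such that ONE does not win $G_c^\alpha(\cA)$.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. Let $(B_k,B_k')$, $k\in\omega$, list all pairs of members of $\cB$ with $\overline{B_k}\subset B_k'$, with repetitions allowed. Choose continuous functions $f_k\colon X\to[0,1]$ such that $f_k=0$ on $B_k$ and $f_k=1$ on $X\setminus B_k'$. Partition $\omega$ into infinite sets $N_k$, $k\in\omega$. In the innings from $N_k$ player TWO follows the strategy of Proposition~\ref{p:level} for $f_k$ and ignores all other innings.

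Let $R$ be the set which is not covered after $\omega$ innings. For every $k$ there is $c_k\in(0,1)$ with $R\cap f_k^{-1}(c_k)=\emptyset$. Therefore the set
$$
R_k=\{x\in R\mid f_k(x)<c_k\}
$$
is open and closed in $R$, and $B_k\cap R\subset R_k\subset B'_k$. The sets $R_k$ form a countable base of $R$. By (D3) we have $\dim R\le0$. By Lemma~\ref{l:zero} player TWO can cover $R$ in the last inning, whichever cover ONE chooses.

$(2)\Rightarrow(3)$. Take $\alpha=\omega+1$.

$(3)\Rightarrow(1)$. Suppose that the sequence $\cU_0,\cU_1,\dots$ shows the failure of $C(\cA)$, and let $\alpha$ be any countable ordinal. Fix an injection $e\colon\alpha\to\omega$ and let ONE play $\cU_{e(\gamma)}$ in inning $\gamma$. If the answers of TWO covered $X$, then after reindexing and adding empty families they would contradict the choice of the sequence. So ONE wins $G_c^\alpha(\cA)$.
\end{proof}

\begin{cor}\label{c:three}
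Let $X$ be a separable metric space and let $\omega<\alpha<\omega_1$. The games $G_c^\alpha(\cO)$, $G_c^\alpha(\cH)$, and $G_c^\alpha(\cO_2)$ are determined. Player TWO wins the first if and only if $X$ has property C, the second if and only if $X$ has Haver's property, and the third if and only if $X$ is weakly infinite dimensional.
\end{cor}

Together with the results of~\cite{B1} quoted in the introduction, Theorem~\ref{t:C} computes the game dimension of every separable metrizable space.

\begin{cor}\label{c:values}
For a separable metrizable space $X$ the following hold.
\begin{enumerate}
\item If $\dim X=n<\infty$, then $\tp_c(X)=n+1$.
\item If $X$ is countable dimensional and $\dim X=\infty$, then $\tp_c(X)=\omega$.
\item If $X$ has property C and is not countable dimensional, then $\tp_c(X)=\omega+1$.
\item If $X$ does not have property C, then $\tp_c(X)=\omega_1$.
\end{enumerate}
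\end{cor}

\begin{rem}
In the first $\omega$ innings the move of TWO depends only on the number of the inning and on the last cover chosen by ONE. Property $C(\cA)$ is not used in the definition of these moves. It is used only to show that the uncovered set is zero dimensional.
\end{rem}

\begin{ex}
Let $P$ be Pol's compactum. The product of two compacta with property C has property C~\cite{R}. Hence
$$
\tp_c(P^k\times[0,1]^n)=\omega+1
$$
for all $k\ge1$ and $n\ge0$. So passing to powers of $P$ or multiplying by a cube does not make the game longer.
\end{ex}

\begin{question}
Does Corollary~\ref{c:three} hold for nonseparable metric spaces?
\end{question}

\section{Discrete families and covering dimension}

We show that ONE can make $\omega$ innings of the game $G_d$ worth no more to TWO than a single inning of the game $G_c$.

\begin{lem}\label{l:merge}
Let $\cU$ be an open cover of a paracompact space $X$. Player ONE has a strategy $\sigma_{\cU}$ in $G_d^\omega$ with the following property. For every play which follows it there is a disjoint family $\cW$ of open sets which refines $\cU$ and covers the closure of every set chosen by TWO.
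\end{lem}

\begin{proof}
Write $\cU=\{U_i\mid i\in I\}$. During the play ONE constructs discrete families $\{F_i^n\mid i\in I\}$ of closed sets with $F_i^n\subset U_i$. We start with $F_i^0=\emptyset$.

Suppose that the sets $F_i^n$ are defined, and let $F^n$ be their union, which is closed. By (P) there are pairwise disjoint open sets $O_i$ with $F_i^n\subset O_i\subset U_i$. In inning $n$ player ONE chooses the family of all open sets $V$ which satisfy at least one of the conditions
\begin{enumerate}
\item[(a)] $\overline V\subset O_i$ for some $i$;
\item[(b)] $\overline V\subset U_i\setminus F^n$ for some $i$.
\end{enumerate}
This family covers $X$, since $X$ is regular.

Let $\cV_n$ be the answer of TWO. Every $V\in\cV_n$ satisfies (a) or (b). Choose an index $i(V)$ for which it does. In both cases
\begin{equation}\label{e:label}
\overline V\subset U_{i(V)}\quad\text{and}\quad\overline V\cap F_j^n=\emptyset\ \ \text{for all } j\ne i(V).
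\end{equation}
Put
$$
H_i=F_i^n\cup\bigcup\{\overline V\mid V\in\cV_n,\ i(V)=i\}.
$$
Since $\cV_n$ is discrete, $H_i$ is a closed subset of $U_i$, and distinct members of $\cV_n$ have disjoint closures. Together with (\ref{e:label}) this shows that the sets $H_i$ are pairwise disjoint. Every point has an open neighborhood which meets at most one $F_i^n$ and at most one member of $\cV_n$. This neighborhood meets at most two of the sets $H_i$. Thus the family $\{H_i\}$ is locally finite, and hence discrete. By (P) there is a discrete family of closed sets $F_i^{n+1}$ with
$$
H_i\subset\operatorname{Int}F_i^{n+1}\subset F_i^{n+1}\subset U_i.
$$
This completes the description of the strategy.

At the end of the play put $W_i=\bigcup_nF_i^n\subset U_i$. Since $F_i^n\subset\operatorname{Int}F_i^{n+1}$, the sets $W_i$ are open and pairwise disjoint. The closure of each $V\in\cV_n$ lies in $W_{i(V)}$. So we can take $\cW=\{W_i\mid i\in I\}$.
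\end{proof}

\begin{prop}\label{p:lower}
Let $X$ be paracompact and $\dim X\ge n\ge1$. Then ONE wins $G_d^{\omega\cdot n}$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:witness} there is an open cover $\cU$ such that $X$ is not covered by $n$ disjoint open families refining $\cU$. The innings form $n$ consecutive blocks of type $\omega$. Player ONE starts the strategy $\sigma_{\cU}$ anew in each block. By Lemma~\ref{l:merge} everything that TWO covers in one block is covered by a single disjoint open family refining $\cU$. Hence TWO does not cover $X$.
\end{proof}

For the strategy of TWO we need a decomposition which is classical for separable spaces. We include the proof.

\begin{lem}\label{l:Fsigma}
Let $X$ be metrizable and $\dim X\le n$, where $n\ge0$. There is an $F_\sigma$-set $F\subset X$ with $\dim F\le0$ and $\dim(X\setminus F)\le n-1$.
\end{lem}

\begin{proof}
We use induction on $n$. For $n=0$ take $F=X$. Let $n\ge1$. By (D3) the space $X$ has a $\sigma$-locally finite base $\cB$ with $\dim\Fr B\le n-1$ for all $B\in\cB$. The set $Y=\bigcup_{B\in\cB}\Fr B$ is an $F_\sigma$-set, and $\dim Y\le n-1$ by (D2). By the induction assumption there is an $F_\sigma$-subset $F$ of $Y$ with $\dim F\le0$ and $\dim(Y\setminus F)\le n-2$. It is an $F_\sigma$-set in $X$. The traces of the members of $\cB$ form a $\sigma$-locally finite base of $X\setminus F$, and their relative boundaries lie in $Y\setminus F$. By (D1) and (D3) we have $\dim(X\setminus F)\le n-1$.
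\end{proof}

\begin{prop}\label{p:upper}
Let $Y$ be a closed subset of a metrizable space $X$ with $\dim Y\le n$, where $n\ge0$. In the game $G_d^{\omega\cdot n+1}$ on $X$ player TWO has a strategy which covers $Y$.
\end{prop}

\begin{proof}
For $n=0$ this is Lemma~\ref{l:zero}. Let $n\ge1$. By Lemma~\ref{l:Fsigma} and (D1) there are closed sets $Z_k\subset Y$, $k\in\omega$, with $\dim Z_k\le0$ and
$$
\dim\Bigl(Y\setminus\bigcup_kZ_k\Bigr)\le n-1.
$$
In inning $k$ player TWO covers $Z_k$ by a discrete family, using Lemma~\ref{l:zero}. After $\omega$ innings the uncovered part of $Y$ is closed and has dimension at most $n-1$. By induction on $n$, player TWO covers it in the remaining $\omega\cdot(n-1)+1$ innings.
\end{proof}

\begin{thm}\label{t:finite}
Let $X$ be a metrizable space with $\dim X=n<\infty$. Then TWO wins $G_d^\alpha$ for $\alpha\ge\omega\cdot n+1$, and ONE wins $G_d^\alpha$ for $0<\alpha\le\omega\cdot n$. In particular, $\tp_d(X)=\omega\cdot n+1$.
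\end{thm}

\begin{proof}
A win of TWO passes to longer games, and a win of ONE passes to shorter games. Apply Propositions~\ref{p:lower} and~\ref{p:upper}.
\end{proof}

For $X=[0,1]^n$ this is \cite[Conjecture 1]{BS1}. A space is called {\em ultraparacompact} if each of its open covers is refined by a disjoint open cover. The next statement answers \cite[Problem 3]{BS1}, which was posed for complete metric spaces.

\begin{cor}
If a paracompact space is not ultraparacompact, then ONE wins $G_d^\omega$ on it.
\end{cor}

\begin{proof}
Player ONE uses $\sigma_{\cU}$ for an open cover $\cU$ which is not refined by any disjoint open cover.
\end{proof}

\section{Discrete families and strong countable dimensionality}

By Proposition~\ref{p:lower} every infinite dimensional metrizable space satisfies $\tp_d(X)\ge\omega^2$. In this section we determine when equality holds for a Polish space, that is, a separable completely metrizable space.

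We call a closed set $Y\subset X$ {\em thick} if it is nonempty and each of its nonempty relatively open subsets is infinite dimensional. The closure of a nonempty relatively open subset of a thick set is thick.

\begin{lem}\label{l:kernel}
A separable metrizable space $X$ which is not strongly countable dimensional contains a thick set.
\end{lem}

\begin{proof}
Consider all open sets which are countable unions of finite dimensional closed subsets of $X$, and let $G$ be their union. By the Lindel\"of property $G$ is itself such a set. Hence $Y=X\setminus G$ is nonempty. Suppose that $O$ is open and $O\cap Y$ is finite dimensional. Both $O\cap Y$ and $O\cap G$ are countable unions of finite dimensional closed subsets of $X$. Therefore $O\subset G$ and $O\cap Y=\emptyset$. So $Y$ is thick.
\end{proof}

\begin{lem}\label{l:thick}
Let $Y$ be a thick subset of a separable metrizable space $X$. Player ONE has a strategy in $G_d^\omega$ such that, in every play which follows it, the uncovered part of $Y$ contains a thick set.
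\end{lem}

\begin{proof}
Let $\cB$ be a countable base of $X$. List $\cB\times\omega$ as $(B_k,m_k)$, $k\in\omega$, so that $B_0$ meets $Y$. Denote by $D_k$ the union of the closures of all sets chosen by TWO before inning $k$. It is closed, because the families chosen by TWO are discrete.

Call the inning $k$ {\em essential} if $(B_k\cap Y)\setminus D_k\ne\emptyset$. The inning $0$ is essential. In an essential inning ONE takes a closed neighborhood $N\subset B_k\setminus D_k$ of a point of $Y$ and puts $K_k=N\cap Y$. Since $Y$ is thick, $\dim K_k=\infty$. By Lemma~\ref{l:witness} there is an open cover $\cU_k$ of $X$ such that $K_k$ is not covered by $m_k+2$ disjoint open families refining $\cU_k$. In this inning ONE starts an auxiliary play according to the strategy $\sigma_{\cU_k}$ of Lemma~\ref{l:merge}.

In each inning finitely many auxiliary plays are running, and each of them prescribes an open cover. Player ONE chooses an open cover which refines all of these. The answer of TWO is then legal in every auxiliary play, and ONE enters it in all of them.

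Let $R=Y\setminus\bigcup_kD_k$. We claim that
\begin{equation}\label{e:large}
\dim(R\cap B_k)>m_k\quad\text{for every essential } k.
\end{equation}
By Lemma~\ref{l:merge} there is a disjoint open family $\cW$ which refines $\cU_k$ and covers the closures of all sets chosen from inning $k$ on. Since $K_k\cap D_k=\emptyset$, the set $Z=K_k\setminus\bigcup\cW$ lies in $R\cap B_k$. Suppose that $\dim Z\le m_k$. By (D4) and Lemma~\ref{l:zero} the set $Z$ is covered by $m_k+1$ disjoint open families refining $\cU_k$. Together with $\cW$ they cover $K_k$, contrary to the choice of $\cU_k$. In view of (D1) this proves (\ref{e:large}).

Taking $k=0$ we see that $R\ne\emptyset$. If $B\in\cB$ meets $R$, then every inning $k$ with $B_k=B$ is essential, and (\ref{e:large}) gives $\dim(R\cap B)=\infty$. Hence $\overline R$ is thick. The sets chosen by TWO are open and miss $R$, so they miss $\overline R$.
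\end{proof}

\begin{thm}\label{t:scd}
Let $X$ be a Polish space. If $X$ is strongly countable dimensional, then TWO wins $G_d^{\omega^2}$. Otherwise ONE wins $G_d^{\omega^2}$.
\end{thm}

\begin{proof}
The innings form consecutive blocks of type $\omega$, indexed by $j\in\omega$.

Suppose that $X=\bigcup_kX_k$, where $X_k$ is closed and $\dim X_k\le n_k<\infty$. By Proposition~\ref{p:upper} player TWO can cover $X_k$ in $n_k+1$ consecutive blocks. He does this for $k=0,1,\dots$ in turn.

Now suppose that $X$ is not strongly countable dimensional. Fix a complete metric on $X$ and take a thick set $Y_0$ from Lemma~\ref{l:kernel}. Assume that at the start of block $j$ player ONE has a thick set $Y_j$ no point of which is covered. He chooses a thick set $Y_j'\subset Y_j$ of diameter at most $2^{-j}$ and follows the strategy of Lemma~\ref{l:thick} for $Y_j'$ during the block. This yields a thick set $Y_{j+1}\subset Y_j'$ no point of which is covered. By completeness $\bigcap_jY_j$ contains a point, and this point is never covered.
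\end{proof}

\begin{ex}
Pol's compactum $P$ is not countable dimensional. It can be constructed as the union of a totally disconnected set and countably many finite dimensional compacta (see~\cite{P} and \cite[Chapters 5 and 6]{E2}). Player TWO covers these compacta in $\omega^2$ innings. What remains is compact and totally disconnected, so it has dimension at most $0$. By Lemma~\ref{l:zero} and Theorem~\ref{t:scd} we obtain $\tp_d(P)=\omega^2+1$.
\end{ex}

\begin{question}
Is $\tp_d(X)$ countable for every compactum $X$ with property C? Which countable ordinals greater than $\omega^2+1$ occur as $\tp_d(X)$ for compacta?
\end{question}

\end{document}
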